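\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{A splitting theorem for Gauduchon connections on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on an arbitrary compact Hermitian manifold, every vector field parallel for a Gauduchon connection $\nabla^t$ with $-\frac12\le t\le\frac14$ is Levi--Civita parallel. For $t\neq0$ in this interval, the restricted holonomy group of $\nabla^t$ lies in $\mathrm U(n-r)$ if and only if the universal cover has a Hermitian factor $\mathbb C^r$. The same splitting holds for all $t\ne0,\pm1$ on compact pluriclosed manifolds, and for all $t\neq0,\pm1,\frac13$ on compact Hermitian surfaces.
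\end{abstract}
\maketitle

\section{Introduction}

Problem 87 in Yau's list \cite{Yau93} asks what a reduction of the holonomy group to a proper subgroup of $\mathrm U(n)$ implies for a compact Hermitian manifold $(M,J,g)$ of complex dimension $n$. The difficulty is that the connection has torsion. The natural connections to consider are those of Gauduchon \cite{Gau97},
\[
\nabla^t=\frac{1-t}{2}\nabla^b+\frac{1+t}{2}\nabla^c,\qquad t\in\mathbb R,
\]
where $\nabla^b$ and $\nabla^c$ are the Bismut and Chern connections. The values $t=0$ and $t=\frac13$ give the first canonical (or Lichnerowicz) connection and the minimal connection.

The simplest reduction comes from a parallel vector field. In the K\"ahler case, de Rham's theorem then splits off a flat factor of the universal cover $\tilde M$. This fails for $t=\pm1$, even for flat connections \cite{Boo58,WYZ20}. For $t\neq\pm1$, Lafuente and Stanfield \cite{LS22}, completing work of Yang--Zheng \cite{YZ18} and Zhao--Zheng \cite{ZZ21}, showed that a compact Hermitian manifold with flat $\nabla^t$ is K\"ahler. This settles the case where $\tilde M$ has a whole parallel frame.

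A single parallel vector field has been studied under additional assumptions on the metric. Following \cite{Mor15,AV22}, Moroianu and Perri \cite{MP26} treated compact locally conformally K\"ahler (lcK) manifolds, whose torsion is encoded in a closed one-form. For $t\ne\pm1,\frac13$ they showed that the metric must be K\"ahler, and for $t=\frac13$ they found non-K\"ahler examples; that case is studied further in \cite{GZ26}. For holonomy under the assumption of parallel torsion, see \cite{Ni26}.

Our main result makes no assumption on the metric, the torsion or the dimension. Manifolds are connected, and $\Hol^0$ denotes the restricted holonomy group.

\begin{thm}\label{main}
Let $(M,J,g)$ be a compact Hermitian manifold of complex dimension $n$, and let $-\frac12\le t\le\frac14$.
\begin{enumerate}
\item[\normalfont(i)] Every $\nabla^t$-parallel vector field on $\tilde M$ is Levi--Civita parallel. If $t\ne0$, it is also holomorphic.
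\item[\normalfont(ii)] If $t\neq0$, then $\Hol^0(\nabla^t)\subset\mathrm U(n-r)$ if and only if $\tilde M$ is holomorphically isometric to the product of the flat space $\mathbb C^r$ with a Hermitian manifold.
\end{enumerate}
\end{thm}

At $t=0$ the splitting is isometric but need not be holomorphic (Example~\ref{twistor}). For the standard classes of non-K\"ahler metrics we obtain larger ranges of $t$.

\begin{thm}\label{classes}
Let $(M,J,g)$ be a compact Hermitian manifold and let $t\neq0,\pm1$. The conclusions of Theorem~\ref{main} hold in each of the following cases:
\begin{enumerate}
\item[\normalfont(i)] $g$ is pluriclosed;
\item[\normalfont(ii)] $t\neq\frac13$, and either $n=2$ or $g$ is lcK;
\item[\normalfont(iii)] $-1<t<0$, and $g$ is conformal to a balanced metric.
\end{enumerate}
\end{thm}

For vector fields defined on $M$ itself, the lcK part of (ii) is \cite[Theorem 1.2(i)]{MP26}. The two theorems give topological answers to Yau's question.

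\begin{cor}\label{top}
Under the hypotheses of Theorem~\ref{main} or Theorem~\ref{classes}, if $\Hol^0(\nabla^t)\subset\mathrm U(n-1)$ then $\pi_1(M)$ is infinite, and if $\Hol(\nabla^t)\subset\mathrm U(n-r)$ then $b_1(M)\ge2r$. Moreover, a compact Hermitian surface with $\Hol^0(\nabla^t)\subset\mathrm U(1)$ for some $t\ne\pm1,\frac13$ is K\"ahler.
\end{cor}

The proof has two steps. First, for every $t\ne\pm1$, a parallel field $V$ is shown to be Levi--Civita parallel provided that $[V,JV]=0$. A Riccati equation along $V$ would give this at once, were it not for a term which can have the wrong sign. We show that this term would force an endomorphism of the tangent space to have Jordan chains of every length.

Second, we show that $[V,JV]=0$. In the flat case the Bianchi identity determines the covariant derivative of the torsion, whereas here most of that derivative, and most of the curvature, is unknown. We therefore apply to $|[V,JV]|^2$ the degenerate operator $V^2+(JV)^2$ in place of the Laplacian. Only one unknown derivative survives, and it can be traded for a first-order term which vanishes at a maximum. The use of the Bianchi identity follows \cite{YZ18,ZZ21,LS22}. The idea of commuting derivatives of the torsion and evaluating the resulting relations at a maximum point appears in \cite{LS22}, for the norm of the Lee form.

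We do not know whether Theorem~\ref{main} holds for every $t\neq\pm1,\frac13$; it is false at these three values (Example~\ref{exceptional}). The restriction to $[-\frac12,\frac14]$ is needed only for the positivity of the quadratic forms in Proposition~\ref{interval}.

Section~\ref{prelim} fixes the notation, and Section~\ref{parallel} derives the equations satisfied by a parallel field. The two steps occupy Sections~\ref{commuting} and~\ref{general}. Section~\ref{special} proves Theorem~\ref{classes}, and Section~\ref{examples} discusses the exceptional parameters.

\section{Preliminaries}\label{prelim}

\subsection{Gauduchon connections}
The letters $X,Y,U,E$ denote vectors of type $(1,0)$. We extend $g$ complex bilinearly, put $\la X,Y\ra:=g(X,\bar Y)$, and denote adjoints for this Hermitian product by a star. Fix $t\neq\pm1$, write $\nabla:=\nabla^t$, and set
\[
\lambda:=\frac{2t}{1-t},\qquad \mu:=\lambda+1,\qquad c:=\lambda^2+\lambda+1,\qquad \kappa:=\frac\mu\lambda\quad(\text{if }\lambda\ne0).
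\]
Then $\lambda\neq-2$, $\mu\neq0$ and $c>0$. The interval $-\frac12\le t\le\frac14$ corresponds to $|\lambda|\le\frac23$, and $t=\frac13$ to $\lambda=1$. We often use $\lambda+\kappa=c/\lambda$ and $\mu+\kappa=\mu^2/\lambda$.

Let $T^c$ be the Chern torsion, $S:=\frac{1-t}2T^c$ and $S_X:=S(X,\cdot)$. The standard expression for $\nabla^b-\nabla^c$ gives
\begin{equation}\label{conn}
\nabla_XY=\nabla^c_XY-S_XY,\qquad \nabla_{\bar X}Y=\nabla^c_{\bar X}Y+S_X^*Y .
\end{equation}
Hence the torsion $\tau$ of $\nabla$ is
\begin{equation}\label{torsion}
\tau(X,Y)=\lambda S(X,Y),\qquad \tau(X,\bar Y)=\overline{S_X^*Y}-S_Y^*X .
\end{equation}
For an endomorphism $F$ of $T^{1,0}M$ and a $(2,0)$-form $A$, we write $F\cdot A:=A(F\,\cdot\,,\cdot)+A(\cdot\,,F\,\cdot)$.

\subsection{The Bianchi identity}
Let $R(\xi,\xi')=[\nabla_\xi,\nabla_{\xi'}]-\nabla_{[\xi,\xi']}$, and let $\mathfrak S$ denote the cyclic sum. We decompose into types the identity \cite[Ch.~III, Theorem 5.3]{KN63}
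\begin{equation}\label{bianchi}
\mathfrak S\,R(\xi,\xi')\xi''=\mathfrak S\big[(\nabla_\xi\tau)(\xi',\xi'')+\tau(\tau(\xi,\xi'),\xi'')\big].
\end{equation}

\begin{lem}
Put $\mathcal J(X,Y,U):=\mathfrak S\,S(S(X,Y),U)$ and $(\nabla_XS^*)_U:=((\nabla_{\bar X}S)_U)^*$. Then
\begin{align}
\mathfrak S\,R(X,Y)U&=\lambda\mathcal J(X,Y,U),\label{B0}\\
R(X,Y)U&=(\nabla_US)(X,Y)-\mu S(S(X,Y),U)+\lambda\mathcal J(X,Y,U),\label{B1}
\end{align}
and
\begin{equation}\label{B2}
\begin{split}
R(Y,\bar U)X-R(X,\bar U)Y={}&\lambda(\nabla_{\bar U}S)(X,Y)-(\nabla_XS^*)_UY+(\nabla_YS^*)_UX\\
&-\lambda S_U^*S(X,Y)+\lambda S(S_U^*X,Y)+\lambda S(X,S_U^*Y)\\
&+S^*_{S_Y^*U}X-S^*_{S_X^*U}Y .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{torsion}, the $(1,0)$-part of \eqref{bianchi} on $(X,Y,\bar U)$ is \eqref{B2}. The $(0,1)$-part of \eqref{bianchi} on $(X,Y,\bar E)$, paired with $U$, gives
\[
-R(X,Y)U=(\nabla_XS)(Y,U)-(\nabla_YS)(X,U)+\lambda S(S(X,Y),U)+[S_X,S_Y]U.
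\]
With $\mathcal C:=\mathfrak S(\nabla_XS)(Y,U)$, this reads
\[
-R(X,Y)U=\mathcal C-\mathcal J-(\nabla_US)(X,Y)+\mu S(S(X,Y),U).
\]
Its cyclic sum is $-\mathfrak SR=2\mathcal C+(\lambda-2)\mathcal J$, while \eqref{bianchi} on $(X,Y,U)$ gives $\mathfrak SR=\lambda\mathcal C+\lambda^2\mathcal J$. As $\lambda\neq-2$, we get $\mathcal C=(1-\lambda)\mathcal J$, and \eqref{B0} and \eqref{B1} follow.
\end{proof}

\section{The torsion along a parallel vector field}\label{parallel}

From now on $M$ is compact, and $\cP$ is the space of $\nabla$-parallel $(1,0)$-vector fields on $\tilde M$, which we assume to be nonzero. The real parallel fields are the real parts of its elements. To a unit element $Z\in\cP$ we attach
\[
B:=S_Z,\qquad A:=\la S(\cdot,\cdot),Z\ra,\qquad NX:=S_X^*Z,\qquad P:=-N^2,\qquad W:=B^*Z=NZ,
\]
and $f:=|W|^2$. The map $N$ is antilinear and $\la Y,NX\ra=A(X,Y)$. Since $A$ is skew, $\la PX,Y\ra=\la NY,NX\ra$. Thus $P$ is Hermitian and nonnegative, and it vanishes exactly where $A$ does. We have $BZ=0$, $A(Z,Y)=\la Y,W\ra$, and
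\begin{equation}\label{alg}
\la W,Z\ra=\la NW,W\ra=0,\qquad \la BW,Z\ra=f,\qquad \la NW,Z\ra=-f.
\end{equation}
By \eqref{torsion},
\begin{equation}\label{bracket}
[Z,\bar Z]=W-\bar W .
\end{equation}
Finally, define endomorphisms
\[
LX:=\nabla_XW-S_WX=\nabla^c_XW,\qquad H:=\lambda P-\lambda B^*B-BB^* .
\]

\begin{lem}
The following identities hold:
\begin{gather}
(\nabla_UA)(X,Y)=\mu A(S(X,Y),U),\qquad \nabla_{\bar U}W=-\mu B^*NU,\label{dA}\\
\nabla_ZB=-\mu B^2,\label{dB}\\
\lambda\nabla_{\bar Z}A=-\mu B^*\!\cdot A,\qquad \lambda\nabla_ZW=-\mu(BW+NW),\label{dbarA}\\
\nabla_ZB^*=L-\lambda L^*+H,\label{dBstar}\\
R(Z,\bar Z)=\lambda^2L-2\lambda L^*-\mu S_W+S_W^*+(1+\lambda-\lambda^2)P+\lambda^2B^*B-BB^*.\label{R0}
\end{gather}
If $\lambda\neq0$, then also
\begin{equation}\label{dA2}
\nabla_UA=-\mu\,S_U\cdot A .
\end{equation}
\end{lem}

\begin{proof}
Every curvature endomorphism kills $Z$ and has image orthogonal to $Z$. Pairing \eqref{B0} with $Z$ gives $\lambda\,\mathfrak S A(S(X,Y),U)=0$. Pairing \eqref{B1} with $Z$ then gives the first identity in \eqref{dA}, and \eqref{dA2} if $\lambda\ne0$. The second identity in \eqref{dA} is the case $X=Z$ of the first, because $A(BY,U)=-\la Y,B^*NU\ra$. Taking $X=U=Z$ in \eqref{B1} gives \eqref{dB}.

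Put $U=Z$ in \eqref{B2} and pair with $Z$. The second, third and fourth terms on the right vanish because $BZ=0$. The next two give $\lambda B^*\!\cdot A$. The last two give $B^*\!\cdot A$, since $\la S^*_{NY}X,Z\ra=-\la B^*X,NY\ra=A(B^*X,Y)$. This proves the first identity in \eqref{dbarA}, and inserting $Z$ gives the second.

Next put $X=Z$ in \eqref{B2} and pair with $Z$. Term by term, we get
\[
0=\big\la\big(\lambda(\nabla W)^*+\nabla_ZB^*-\nabla W+\lambda B^*B-\lambda P-\lambda S_W^*+S_W+BB^*\big)Y,U\big\ra,
\]
where $\nabla W=L+S_W$ is the map $X\mapsto\nabla_XW$. This is \eqref{dBstar}. Lastly, \eqref{B2} with $X=U=Z$ reads
\[
-R(Z,\bar Z)=\lambda\nabla_{\bar Z}B-\nabla_ZB^*+\nabla W-\lambda B^*B+\lambda S_W+\lambda BB^*-P-S_W^*.
\]
Substituting \eqref{dBstar} and its adjoint $\nabla_{\bar Z}B=L^*-\lambda L+H$ gives \eqref{R0}.
\end{proof}

\section{The commuting case}\label{commuting}

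This section applies to every $t\neq\pm1$. By \eqref{bracket}, the condition $W\equiv0$ means that $[V,JV]=0$ for $V=\re Z$.

\begin{prop}\label{comm}
If $W\equiv0$, then $B=0$ and $\lambda A=0$. Consequently $Z$ is Levi--Civita parallel, and it is holomorphic if $t\ne0$.
\end{prop}

\begin{proof}
By \eqref{dA} and \eqref{dBstar},
\begin{equation}\label{W0}
\nabla_ZA=0,\qquad B^*N=0,\qquad B^*P=PB=0,\qquad \nabla_ZB^*=\nabla_{\bar Z}B=H.
\end{equation}

\emph{Step 1: if $k:=\lambda\mu>0$, then $P=0$.} In a unitary frame, $\la PX,Y\ra=\sum_iA(X,e_i)\overline{A(Y,e_i)}$. Hence \eqref{dbarA} and \eqref{W0} give
\[
\la(\nabla_ZP)X,Y\ra=-\kappa\la PX,B^*Y\ra-\kappa\la NY,B^*NX\ra,
\]
that is, $\nabla_ZP=-\kappa BP$. We claim that there are constants $\gamma_j>0$ such that
\begin{equation}\label{tower}
B^*B^jP=\gamma_jB^{j-1}P^2\qquad(j\ge1).
\end{equation}
Differentiating $B^*P=0$ along $Z$ gives $\lambda P^2-(\lambda+\kappa)B^*BP=0$, so $\gamma_1=\lambda^2/c$. Assume \eqref{tower} for some $j\geq1$, and differentiate it along $Z$ using \eqref{dB} and $PB=0$:
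\[
HB^jP-(j\mu+\kappa)B^*B^{j+1}P=-\gamma_j\big((j-1)\mu+\kappa\big)B^jP^2 .
\]
Since $HB^jP=-\lambda B^*B^{j+1}P-\gamma_jB^jP^2$, this is \eqref{tower} for $j+1$, with
\[
\gamma_{j+1}=\frac{1+(j-1)k}{1+(j+1)k}\,\gamma_j>0 .
\]
Now suppose that $X$ is an eigenvector of $P$ with positive eigenvalue. Then $B^*X=0$, and by \eqref{tower} the vector $(B^*)^jB^jX$ is a nonzero multiple of $X$. Thus $\ker(B^*)^{j+1}\ne\ker(B^*)^j$ for every $j$, which is impossible in finite dimension.

\emph{Step 2: $B=0$ and $\lambda P=0$.} By Step 1, $k\tr P\le0$ for every value of $k$. Put $u:=\mu\tr(B+B^*)$. From \eqref{dB} and \eqref{W0},
\[
(Z+\bar Z)u=2k\tr P-\mu^2|B+B^*|^2\le-\frac{u^2}n .
\]
The field $Z+\bar Z$ has constant length, so it is complete. A function on $\mathbb R$ with $u'\le-u^2/n$ vanishes identically, since otherwise it blows up in finite positive or negative time. Therefore $B+B^*=0$ and $kP=0$. Applying this to $iZ$ gives $B-B^*=0$.

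\emph{Step 3.} The Levi--Civita connection $\nabla^g$ satisfies
\[
2g(\nabla_\xi Z-\nabla^g_\xi Z,\xi')=g(\tau(\xi,Z),\xi')-g(\tau(Z,\xi'),\xi)+g(\tau(\xi',\xi),Z).
\]
As $B=0$ and $\lambda A=0$, the last term vanishes, $\tau(Z,Y)=0$ and $\tau(Z,\bar Y)=-NY$. The right side can thus be nonzero only for $\xi=\bar X$ and $\xi'=\bar Y$, where it equals $\la NX,Y\ra+\la NY,X\ra=0$. So $\nabla^gZ=0$. If $\lambda\ne0$, then $\nabla^c_{\bar X}Z=-NX=0$ by \eqref{conn}, and $Z$ is holomorphic.
\end{proof}

\begin{cor}\label{reduction}
If $f\equiv0$ for every unit $Z\in\cP$, then the conclusions of Theorem~\ref{main} hold.
\end{cor}

\begin{proof}
Part (i) is Proposition~\ref{comm}. If $\Hol^0(\nabla)\subset\mathrm U(n-r)$, then $\cP$ contains $r$ orthonormal fields. By de Rham's theorem, $\tilde M$ is a Riemannian product $\mathbb R^{2r}\times M'$, in which the real and imaginary parts of these fields generate the translations. The structure $J$ preserves both factors and is constant on the first. For $t\neq0$ it is invariant under the translations, so it is a product structure. Conversely, by \eqref{conn}, the constant fields of a Hermitian factor $\mathbb C^r$ are $\nabla$-parallel.
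\end{proof}

\section{\texorpdfstring{The case $-\frac12\le t\le\frac14$}{The case -1/2 <= t <= 1/4}}\label{general}

For a real function $u$, put
\[
\cD u:=\re(\bar ZZu)=\big((\re Z)^2+(\im Z)^2\big)u .
\]
The deck group acts unitarily on $\cP$ and cocompactly on $\tilde M$. Hence $f$, viewed as a function of a unit $Z\in\cP$ and of a point of $\tilde M$, attains its maximum at some pair $(Z,q)$, which we call a \emph{maximal pair}. There we have $df=0$ and $\cD f\le0$. By Corollary~\ref{reduction}, it suffices to show that $f(q)=0$.

We use the functions
\begin{gather*}
x:=|BW|^2,\qquad y:=|NW|^2,\qquad z:=|B^*W|^2,\qquad p:=\re\la BW,NW\ra,\\
\beta:=\la BW,W\ra,\qquad \zeta:=\re(Z\bar\beta),\qquad m:=\re\la\nabla_WW,W\ra=\re\la LW,W\ra .
\end{gather*}
By \eqref{alg}, $x\ge f^2$. By \eqref{dA}, $\nabla_{\bar Z}W=-\mu B^*W$ and $\nabla_{\bar W}W=-\mu B^*NW$. In particular,
\begin{equation}\label{Wf}
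Zf=\la\nabla_ZW,W\ra-\mu\beta,\qquad \re(Wf)=m-\mu p .
\end{equation}
From \eqref{bracket} we have $[\nabla_Z,\nabla_{\bar Z}]W=R(Z,\bar Z)W+\nabla_WW-\nabla_{\bar W}W$. Pair this with $W$ and take real parts. The terms $S_W$ and $S_W^*$ in \eqref{R0} contribute nothing, because $S_WW=0$. We obtain
\begin{equation}\label{ricci}
\begin{split}
|\nabla_ZW|^2-\re\bar Z\la\nabla_ZW,W\ra&-\mu\zeta-\mu^2z\\
&=(1-\lambda)^2m+\lambda^2x+\mu p+(1+\lambda-\lambda^2)y-z .
\end{split}
\end{equation}

\begin{prop}\label{zero}
If $t=0$, then $\cD f+\re(Wf)=|\nabla_ZW|^2+x$. In particular, $f$ vanishes at a maximal pair.
\end{prop}

\begin{proof}
Here \eqref{dbarA} gives $BW=-NW$. Thus $y=x=-p$, and $\beta\equiv0$ by \eqref{alg}. Equations \eqref{Wf} and \eqref{ricci} become $\re(Wf)=m+x$ and $|\nabla_ZW|^2-\cD f=m$. The formula follows, and at a maximal pair it gives $f^2\le x\le0$.
\end{proof}

\begin{lem}\label{bochner}
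Let $t\neq0,\pm1$. Then
\begin{gather}
Zf=-\frac{\mu^2}\lambda\beta,\qquad \cD f=-\frac{\mu^2}{\lambda}\zeta,\label{Df}\\
\zeta=(1-\lambda)m-\frac c\lambda x-\kappa p+\lambda y-(\lambda+2)z.\label{zeta}
\end{gather}
Moreover,
\begin{align}
Q_1&:=cx+\mu(\lambda+2)p+(2\lambda+1)y-\lambda^2(\lambda+2)z=-(1-\lambda)\lambda\zeta,\label{Q1}\\
Q_2&:=cx+(1+\lambda^3)p-\lambda^2y+\lambda(\lambda+2)z=\lambda(1-\lambda)\re(Wf)-\lambda\zeta.\label{Q2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{dbarA}, $\nabla_ZW=-\kappa(BW+NW)$. So $\la\nabla_ZW,W\ra=-\kappa\beta$, and \eqref{Df} follows from \eqref{Wf}. Next,
\[
Z\bar\beta=\la(\nabla_ZB^*)W,W\ra+\la\nabla_ZW,BW\ra+\la B^*W,\nabla_{\bar Z}W\ra .
\]
By \eqref{dBstar}, the real parts of the three terms are $(1-\lambda)m+\lambda y-\lambda x-z$, then $-\kappa(x+p)$, and $-\mu z$. This gives \eqref{zeta}. Substituting $m=\re(Wf)+\mu p$ in \eqref{zeta} and multiplying by $\lambda$ gives \eqref{Q2}.

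The left side of \eqref{ricci} equals $\kappa^2(x+2p+y)+(\kappa-\mu)\zeta-\mu^2z$. Eliminating $(1-\lambda)m$ by \eqref{zeta}, we get
\[
(\kappa-2)\zeta=\Big(\frac1\lambda-\kappa^2\Big)x+(\kappa-2\kappa^2)p+(1-\kappa^2)y+(\lambda+2)z .
\]
Multiplying by $-\lambda^2$ gives \eqref{Q1}.
\end{proof}

Consequently, for every $t\neq0,\pm1$, at a maximal pair we have
\begin{equation}\label{atmax}
\beta=0,\qquad\lambda\zeta\ge0,\qquad Q_1=-(1-\lambda)\lambda\zeta,\qquad Q_2=-\lambda\zeta .
\end{equation}

\begin{prop}\label{interval}
If $0<|\lambda|\le\frac23$, then $f$ vanishes at a maximal pair.
\end{prop}

\begin{proof}
All quantities are evaluated at the maximal pair.

\emph{Case $-\frac12\le\lambda\le\frac23$.} By \eqref{atmax},
\[
0\ge-\lambda\zeta=Q_1+\lambda Q_2=\mu\big[cx+(\lambda^3-\lambda^2+2\lambda+2)p+(1+\lambda-\lambda^2)y\big].
\]
The bracket is a quadratic form in $(BW,NW)$ with discriminant
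\[
(\lambda^3-\lambda^2+2\lambda+2)^2-4c(1+\lambda-\lambda^2)=\lambda^2(\lambda^4-2\lambda^3+9\lambda^2-4).
\]
The quartic factor is convex, and it equals $-\frac{23}{16}$ at $-\frac12$ and $-\frac{32}{81}$ at $\frac23$. So the form is positive definite. As $\mu>0$, we get $x=0$, whence $f=0$.

\emph{Case $-\frac23\le\lambda\le-\frac12$.} Put $h:=\lambda^2+5\lambda+2$ and $e:=\lambda^3+6\lambda^2+6\lambda+3$. We have the identity
\[
\begin{split}
eQ_1+\lambda(1-\lambda)Q_2=\mu\Big[&\big|c\,BW+(2\lambda+1)NW\big|^2\\
&+c(3\lambda+2)\big|BW+NW\big|^2-\lambda^2(\lambda+2)hz\Big].
\end{split}
\]
Indeed, on both sides the coefficients of $x,p,y,z$ are, respectively,
\[
c\mu^2(\lambda+3),\qquad 2c\mu(5\lambda+3),\qquad 3\mu^4,\qquad -\lambda^2(\lambda+2)\mu h .
\]
On this interval $-\frac89\le h<0$ and $\frac13\le\mu\le\frac12$, so $e+\lambda=1+\mu h>0$. By \eqref{atmax}, the left side of the identity equals $-(1-\lambda)(e+\lambda)\lambda\zeta\le0$. The three terms on the right are nonnegative, so $c\,BW+(2\lambda+1)NW=0$. Pairing with $Z$ and using \eqref{alg} gives $\lambda(\lambda-1)f=0$.
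\end{proof}

Theorem~\ref{main} now follows from Propositions~\ref{zero} and~\ref{interval} and Corollary~\ref{reduction}.

\section{Special Hermitian metrics}\label{special}

We now prove Theorem~\ref{classes}, so $t\ne0,\pm1$. In each case we verify the hypothesis of Corollary~\ref{reduction}. The fundamental form is denoted by $\omega$.

\subsection{Pluriclosed metrics}
When $\partial\bar\partial\omega=0$, the first identity in \eqref{dbarA} extends to all directions.

\begin{lem}\label{skt}
If $g$ is pluriclosed, then $\nabla_{\bar U}A=-\kappa\,S_U^*\cdot A$ and $L=\kappa P+\frac1\lambda S_W$.
\end{lem}

\begin{proof}
Set
\begin{align*}
\Delta(X,Y;U,E)&:=\la(\nabla_{\bar U}S)(X,Y),E\ra-\la(\nabla_{\bar E}S)(X,Y),U\ra,\\
G(X,Y;U,E)&:=\la S(S_U^*X,Y)+S(X,S_U^*Y),E\ra=\la S_U^*Y,S_X^*E\ra-\la S_U^*X,S_Y^*E\ra .
\end{align*}
The $(2,1)$-form $\eta(X,Y,\bar U):=\la S(X,Y),U\ra$ is a constant multiple of $\partial\omega$, so it is closed. Evaluating
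\[
d\eta(\xi_0,\dots,\xi_3)=\sum_i(-1)^i(\nabla_{\xi_i}\eta)(\dots)-\sum_{i<j}(-1)^{i+j}\eta(\tau(\xi_i,\xi_j),\dots)
\]
on $(X,Y,\bar U,\bar E)$, we find
\[
-\Delta(X,Y;U,E)=G(X,Y;U,E)-G(X,Y;E,U)+\lambda\la S(X,Y),S(U,E)\ra .
\]
Exchanging the two pairs of arguments conjugates the right side. Hence $\overline{\Delta(U,E;X,Y)}=\Delta(X,Y;U,E)$. The right side of \eqref{B2}, paired with $E$, is
\[
\begin{split}
\lambda\la(\nabla_{\bar U}S)(X,Y),E\ra&-\overline{\Delta(U,E;X,Y)}-\lambda\la S(X,Y),S(U,E)\ra\\
&+\lambda G(X,Y;U,E)+G(X,Y;E,U),
\end{split}
\]
and it therefore reduces to $\lambda\la(\nabla_{\bar U}S)(X,Y),E\ra+\mu G(X,Y;U,E)$. This vanishes for $E=Z$, which is the first claim. Inserting $Z$ in that claim gives $\nabla_UW=\kappa(P+S_W)U$, which is the second.
\end{proof}

\textbf{Case $t>0$.} Here $\lambda(\lambda+2)>0$. Lemma~\ref{skt} gives $m=\kappa y$. At a maximal pair, \eqref{Wf} then gives $y=\lambda p$, and so $y\le\lambda^2x$ by Cauchy--Schwarz. By \eqref{atmax} and \eqref{zeta},
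\[
0\le\lambda\zeta=-cx-\frac y\lambda-\lambda(\lambda+2)z\le(|\lambda|-c)\,x .
\]
Since $c>|\lambda|$ for $\lambda\neq-1$, we conclude that $x=0$ and $f=0$.

\medskip
\textbf{Case $t<0$.} Here $\lambda(\lambda+2)<0$. We show that $A=0$ for every $Z\in\cP$, which implies $W=0$. By \eqref{dA2} and Lemma~\ref{skt}, $A$ is parallel for the connection $D$ on $T^{1,0}\tilde M$ given by
\[
D_U:=\nabla_U-\mu S_U,\qquad D_{\bar U}:=\nabla_{\bar U}-\kappa S_U^* .
\]
In particular, $A$ has constant rank. Suppose that the subspace of those $Z\in\cP$ with $A\equiv0$ is proper. Among the unit elements of its orthogonal complement, consider those for which $A$ has the least rank $2\ell>0$. They form a compact set invariant under the deck group. So $\nu:=\log|A^{\wedge\ell}|^2$ attains both its maximum and its minimum as $Z$ ranges over this set and the point ranges over $\tilde M$. Choosing the extremum according to the sign of $\mu$, we obtain $Z$ and $q$ with
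\begin{equation}\label{extremum}
d\nu=0,\qquad\mu\,\cD\nu\le0\qquad\text{at }q.
\end{equation}

Let $\Pi'$ be the orthogonal projection onto $\ker A$, let $\Pi:=1-\Pi'$, and put
\[
b_0:=|\Pi B\Pi|^2,\qquad b_+:=|\Pi'B\Pi|^2,\qquad b_-:=|\Pi B\Pi'|^2 .
\]
The form $A^{\wedge\ell}$ spans the top exterior power of the annihilator of $\ker A$. Thus an endomorphism $F$, acting as a derivation, satisfies $\la F\cdot A^{\wedge\ell},A^{\wedge\ell}\ra=\tr(\Pi F)|A^{\wedge\ell}|^2$. From $DA=0$ we get
\begin{equation}\label{dnu}
U\nu=-\frac{\mu^2}\lambda\tr(\Pi S_U),\qquad \tr\big(\Pi R^D(Z,\bar Z)\big)=0 .
\end{equation}
In particular, $\tr(\Pi S_W)=\tr(\Pi S_W^*)=0$ at $q$. Write $\sim$ for equality modulo constant multiples of $S_W$ and $S_W^*$. Lemma~\ref{skt}, \eqref{dBstar} and \eqref{R0} give
\[
\nabla_ZB^*\sim\nabla_{\bar Z}B\sim\frac1\lambda P-\lambda B^*B-BB^*,\qquad R(Z,\bar Z)\sim-P+\lambda^2B^*B-BB^*,
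\]
and hence
\begin{align*}
R^D(Z,\bar Z)&\sim R(Z,\bar Z)-\kappa\nabla_ZB^*+\mu\nabla_{\bar Z}B+\mu\kappa[B,B^*]\\
&\sim-\frac1{\lambda^2}P-\frac c\lambda B^*B+\frac{\lambda+2}\lambda BB^* .
\end{align*}
As $\Pi P=P$, the second identity in \eqref{dnu} becomes
\begin{equation}\label{trP}
\tr P=-\lambda c\,(b_0+b_+)+\lambda(\lambda+2)(b_0+b_-)\qquad\text{at }q.
\end{equation}

Since $D$ preserves $\ker A$, we have $\nabla_{\bar Z}\Pi=-\kappa\,\Pi B^*\Pi'-\mu\,\Pi'B^*\Pi$. Therefore, at $q$,
\begin{align*}
\bar Z\tr(\Pi B)&=\frac1\lambda\tr P-\lambda(b_0+b_+)-(b_0+b_-)-\kappa b_+-\mu b_-\\
&\overset{\eqref{trP}}{=}-\lambda\mu\Big(b_0+\frac c{\lambda^2}b_+\Big).
\end{align*}
By \eqref{dnu}, it follows that $\cD\nu=\mu^3(b_0+c\lambda^{-2}b_+)$ at $q$. Now \eqref{extremum} forces $b_0=b_+=0$, and \eqref{trP} gives $\tr P=\lambda(\lambda+2)b_-\le0$. This contradicts $\ell>0$.

\subsection{Surfaces and lcK metrics}
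If $n=2$ or $g$ is lcK, there is a $(1,0)$-form $\psi$ such that $S(X,Y)=\psi(X)Y-\psi(Y)X$. Put $b:=\psi(Z)$. Then $\la Y,W\ra=b\la Y,Z\ra-\psi(Y)$, so $\psi(W)=-f$ and
\[
BW=bW+fZ,\qquad NW=-fZ,\qquad B^*W=\bar bW,\qquad\beta=bf .
\]
At a maximal pair $\beta=0$, so $bW=0$. Thus $x=y=-p=f^2$ and $z=0$, which gives
\[
Q_1=0,\qquad Q_2=\lambda(1-\lambda^2)f^2 .
\]
By \eqref{atmax}, $Q_1=(1-\lambda)Q_2$. For $t\neq\frac13$ we have $\lambda\ne0,\pm1$, and therefore $f=0$.

\subsection{Conformally balanced metrics}
Suppose that $d\omega^{n-1}=d\varphi\wedge\omega^{n-1}$ for a function $\varphi$ on $M$, that is, $\tr T^c(X,\cdot)=X\varphi$. The divergence of a $(1,0)$-field $X$ with respect to $e^{-\varphi}\omega^n$ is then the trace of $Y\mapsto\nabla^c_YX$. With $b:=\tr B$, we get $\dv W=\tr L$ and $\dv Z=-b$. The trace of \eqref{dBstar} reads
\[
|b|^2+\mu|B|^2-\lambda\tr P=\dv\big(W-\lambda\bar W-\bar bZ\big).
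\]
Sum this over a unitary basis of $\cP$. The vector field on the right is then independent of the basis, so it descends to $M$, and its divergence has integral zero. For $-1<t<0$ we have $\mu>0>\lambda$. Hence $B=0$ for every element of the basis, and so $W=0$ for all $Z\in\cP$. This completes the proof of Theorem~\ref{classes}.

\begin{proof}[Proof of Corollary~\ref{top}]
If $\cP\neq0$, then $\tilde M$ has a Euclidean factor, so it is noncompact. If $\Hol(\nabla^t)\subset\mathrm U(n-r)$, then $M$ has $2r$ independent Levi--Civita parallel one-forms, and these are harmonic. For a surface and $t\neq\pm1,\frac13$, one of the two theorems applies. It shows that $\tilde M$ is a Riemannian product of two real surfaces with $J$-invariant tangent planes, so $J$ is Levi--Civita parallel.
\end{proof}

\section{The exceptional parameters}\label{examples}

The following known examples explain the special role of $t=0,\pm1,\frac13$.

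\begin{ex}\label{twistor}
Let $C$ be a flat elliptic curve and $T^4$ a flat torus. Choose a nonconstant holomorphic map $w\mapsto J_w$ from $C$ to the sphere $\mathbb{CP}^1$ of constant positive orthogonal complex structures on $T^4$. Then $J_C\oplus J_w$ is integrable and orthogonal for the flat metric of $C\times T^4$; see \cite{BSV11}. If $V\ne0$ is a constant field on $C$, then $V$ and $JV$ are Levi--Civita parallel. So $V$ is parallel for $\nabla^0=\frac12(\nabla^g-J\circ\nabla^g\circ J)$. It is not holomorphic, because $J_w$ depends on $w$.
\end{ex}

\begin{ex}\label{exceptional}
The group $\mathrm{SU}(2)\times\mathrm{SU}(2)$, with a bi-invariant metric and a compatible left-invariant complex structure, is pluriclosed, Bismut flat and simply connected \cite{WYZ20}. The Iwasawa manifold has a Chern-parallel frame and is not K\"ahler \cite{Boo58}. Finally, \cite[Section 7]{MP26} constructs a compact surface with a non-K\"ahler metric and a nonzero $\nabla^{1/3}$-parallel vector field. Thus Theorem~\ref{main} fails at $t=-1$, $1$ and $\frac13$, and the value $\frac13$ must be excluded in Theorem~\ref{classes}(ii).
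\end{ex}

\end{document}
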